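\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\title{Sharp Bounds on Jet Quenching from the Sound Speed\\ for Gauge/Gravity Models of Hot QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how far the jet-quenching parameter $\hat q$ can vary among gravity duals with given thermodynamics. For five-dimensional gravity coupled to any number of neutral scalars, we show that thermal equilibrium, expressed through the Penrose inequality, bounds the exterior geometry of a black brane by its equation of state. With a constant dilaton, $\hat q/(s^{2/3}T)$ then lies between $0.719$ and $1$ times its conformal value, for every potential and at every temperature. A floor on the speed of sound raises the lower limit in closed form. It also gives a bound for a running dilaton, precisely when the floor on $c_s^2$ exceeds $(4\sqrt6-9)/3\approx0.266$. We prove the required Penrose inequality for single-scalar models with monotonic entropy, and construct models with fixed actions showing that these limits are optimal. We also show that no non-conformal, asymptotically AdS family with temperature-independent warp factors, including that of DeWolfe and Rosen, can be the equilibrium states of a fixed scalar/gravity action.
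\end{abstract}

\section{Introduction}

The gauge/gravity correspondence lets us calculate in strongly coupled plasmas, but not in the one made at heavy-ion colliders. What such a calculation says about QCD therefore depends on how much the answer changes when the model does. The ratio of shear viscosity to entropy density does not change at all within Einstein gravity. For most other observables one has had to try several geometries and compare.

Liu, Rajagopal and Shi \cite{LRS} began such a comparison with the non-conformal metric of \cite{KTY}. DeWolfe and Rosen \cite{DR} continued it with a family of solutions to the scalar/gravity equations. They found numerically that the sound speed curves of their family could be made nearly to coincide, while the jet-quenching parameter $\hat q$ of \cite{LRW1,LRW2} still differed from one member to the next. They also saw $\hat q/T^3$ fall on cooling when the scalar was not the dilaton and rise when it was, and suggested this as a diagnostic. Their scalar potential drifted with temperature, and they left open whether other matter could hold it fixed.

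The sound speed has since been shown to approach its conformal value from below in a broad class of models \cite{HS,CCN}. Jet quenching has been computed in particular backgrounds \cite{Buchel,GKMN,SH}, most recently with Bayesian error estimates within chosen forms of the potential \cite{Khan}. Model-independent inequalities have come from the null energy condition, which bounds the entropy from above \cite{KT,HerzogStergiou} and the drag force from below \cite{Ageev}. That condition does not, however, keep $\hat q/(s^{2/3}T)$ away from zero.

In this paper we use a further piece of information: the black brane is supposed to be an equilibrium state. One can move its horizon outward while keeping the scalar profile, and the energy cost is known exactly. In equilibrium this cannot be a cheaper way to gain entropy than heating the plasma. The resulting inequality bounds the metric at every radius by the equation of state at higher temperatures.

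Let $\hat q_0\propto s^{2/3}T$ be the conformal formula for $\hat q$, evaluated with the actual entropy density, temperature and horizon string tension. Suppose that $c_s^2\ge c^2$ at and above the temperature of interest. Our main result is
\begin{equation}\label{main}
\mathcal R_k(c^2)\equiv
\frac{B\!\left(\frac14,\frac12\right)}
{B\!\left(\frac12-\frac{1+2k\sqrt{1-3c^2}}{3(1+c^2)},\,\frac12\right)}
\;\le\;\frac{\hat q}{\hat q_0}\;\le\;1 .
\end{equation}
Here $B$ is the Euler beta function, $k=0$ for a constant dilaton and $k=1$ for a running one. We set $\mathcal R_k=0$ when the first argument in the denominator is not positive. The upper limit is elementary, and assumes that the dilaton is largest at the horizon. The lower limit is the new content. Its case $c=0$ needs no input beyond equilibrium, and gives $\mathcal R_0(0)=0.7197\ldots$. We show that the lower limit is optimal for every $c$ and $k$, even among asymptotically AdS models with one scalar.

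In section~\ref{models} we define equilibrium and derive the basic inequality. We prove it outright for a large class of single-scalar models, and show that the backgrounds of \cite{DR} violate it. In section~\ref{sound} we turn it into bounds on the geometry and construct two families of models with controlled sound speed. We derive (\ref{main}) and its optimality in section~\ref{jet}, and conclude in section~\ref{conclusion}.

\section{Probing the Plasma: Equilibrium Backgrounds}\label{models}

\subsection{Black brane equations}

We work at zero density with the action
\begin{equation}\label{action}
\mathcal S=\frac1{16\pi G_5}\int d^5x\sqrt{-g}\left(R-\frac34\gamma_{ab}\,\partial_\mu\varphi^a\partial^\mu\varphi^b+12\,v(\varphi)\right).
\end{equation}
The potential is arbitrary, as is the positive metric $\gamma_{ab}$, which we use for all norms and gradients in field space. For one scalar, the conventions of \cite{DR} are $\varphi=\sqrt{2/3}\,\Phi$ and $V=-12v$. A black brane takes the form
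\begin{equation}
ds^2=r^2\left(-h\,dt^2+d\vec x^{\,2}\right)+\frac{N^2dr^2}{r^2h}\,.
\end{equation}
We write $\rho=r^4$, put the horizon at $\rho=\mu$, and define
\begin{equation}
\tau=\log\frac\rho\mu\,,\qquad U=\frac{\rho h}{N^2}\,,\qquad \kappa=|\varphi'|^2 .
\end{equation}
A prime always means $d/d\tau=\rho\,d/d\rho$, and a subscript $h$ marks a horizon value. The Einstein equations \cite{GN} become
\begin{equation}\label{eom}
U'=\rho v-\kappa U\,,\qquad N'=\kappa N\,,\qquad h'=\frac{QN}{\rho}\,,
\end{equation}
with $Q$ a constant. The first of these is the Hamiltonian constraint. The scalar equations follow by varying $\int d\tau\,N(\rho v-U|\varphi'|^2)$ at fixed $N$ and $U$. Equivalently, they say that the solution $U$ of the constraint is stationary at any outer radius under changes of $\varphi$ inside it.

We require a regular horizon, and $h\to1$, $h'\to0$ at the boundary. This covers AdS asymptotics, where $N$ tends to the AdS radius, as well as the usual logarithmic and power-law departures from it. The entropy density and temperature are given by
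\begin{equation}\label{thermo}
s=\frac{\mu^{3/4}}{4G_5}\,,\qquad Q=4\pi G_5\,Ts=\mu N_hv_h\,.
\end{equation}
We measure the energy density $\epsilon$ by $m=16\pi G_5\epsilon/3$. The first law and the sound speed then read
\begin{equation}\label{firstlaw}
dm=Q\,d\log\mu\,,\qquad \frac{d\log Q}{d\log\mu}=\frac34\left(1+c_s^2\right).
\end{equation}
Two consequences of (\ref{eom}) will be used repeatedly:
\begin{equation}\label{NU}
NU=Q\,\frac{h}{h'}\,,\qquad (NU)'=\rho Nv=Q+(1-\kappa)NU\,.
\end{equation}
The simplest non-conformal example is the Chamblin-Reall brane \cite{CR,GN}, with $v\propto e^{2\beta\varphi}$ and
\begin{equation}\label{CR}
\varphi'=-\beta\,,\qquad h=1-e^{-p\tau}\,,\qquad p=1-\beta^2=\frac34\left(1+c_s^2\right).
\end{equation}

\subsection{Moving the horizon}\label{moving}

To say that a brane is in equilibrium we need other states to compare it with. We use homogeneous, time-symmetric initial data, as in \cite{HHM,Folkestad}. Such a \emph{trial configuration} has spatial metric $r^2(dr^2/\tilde U+d\vec x^{\,2})$, and scalars $\tilde\varphi(\rho)$ that coincide with those of the brane at large $\rho$. It need only obey the constraint,
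\begin{equation}\label{constraint}
\tilde U'=\rho\,v(\tilde\varphi)-|\tilde\varphi'|^2\,\tilde U\,.
\end{equation}
It ends on a horizon at the outermost zero $\rho=\nu$ of $\tilde U$, with entropy density $\tilde s=\nu^{3/4}/4G_5$.

Where the scalars coincide, $N(U-\tilde U)$ is constant. Since $NU\to\infty$, we have $\tilde U/U\to1$. The surface term in the Hamiltonian \cite{HH} is $-3N\sqrt{U\tilde U}/8\pi G_5$ per unit volume, plus counterterms that are the same for both configurations. The energy difference is therefore
\begin{equation}\label{dE}
\tilde m-m=N(U-\tilde U)\qquad\text{at large }\rho\,.
\end{equation}

Let $\epsilon(s)$ be the equation of state of the black branes, at fixed sources. We call a brane of entropy density $s$ and temperature $T$ an \emph{equilibrium state} if
\begin{align}
\tilde\epsilon&\ge\epsilon(\tilde s) &&\text{for every trial configuration,}\label{penrose}\\
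\epsilon(\tilde s)-T\tilde s&\ge\epsilon(s)-Ts &&\text{for every }\tilde s>s\,.\label{dominance}
\end{align}
The second condition is the usual comparison of free energies. The first is the planar Penrose inequality. If it failed, some state would have more entropy than the supposed thermal state of the same energy; this is the holographic argument of Engelhardt and Horowitz \cite{EH}. For general scalar content we take it as part of what equilibrium means. For one scalar we prove what we need of it in the next subsection.

Our bounds use only one trial configuration for each $\nu>\mu$. Keep the scalar profile of the brane, and take the solution of (\ref{constraint}) that vanishes at $\nu$,
\begin{equation}\label{cut}
\tilde\varphi=\varphi\,,\qquad \tilde U(\rho)=U(\rho)-\frac{N(\nu)U(\nu)}{N(\rho)}\,.
\end{equation}
By (\ref{dE}) its excess energy is $N(\nu)U(\nu)$. If $v>0$, then $NU$ is increasing and $\nu$ is the outermost zero. Otherwise the horizon may lie farther out, which only strengthens the conclusion because $\epsilon(s)$ is increasing. Thus (\ref{penrose}) implies
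\begin{equation}\label{basic}
N(\nu)\,U(\nu)\ \ge\ m(\nu)-m(\mu)\qquad\text{for all }\nu>\mu\,.
\end{equation}
The left side belongs to the geometry at one temperature. The right side is the equation of state.

\subsection{Models with a single scalar}\label{single}

Consider one canonical field, with a smooth potential such that
\begin{equation}
v=1+a(1-a)\varphi^2+\ldots\,,\qquad a=\frac{4-\Delta}{4}\,,\qquad 2<\Delta<4\,,
\end{equation}
and $v_\varphi\equiv dv/d\varphi>0$ for $0<\varphi\le\bar\varphi$. Let $\varphi(\tau;\varphi_0)$ be the regular solution with horizon value $\varphi_0\in[0,\bar\varphi]$. We suppose these solutions reach the AdS boundary, where $N\to1$ and $\varphi\sim\Lambda(\varphi_0)e^{-a\tau}$. Fixing the source by $\varphi\sim\rho^{-a}$ sets $\mu=\Lambda^{-1/a}$. Our remaining assumption is $d\Lambda/d\varphi_0>0$, which says that $ds/d\varphi_0<0$ along the branch. The temperature need not be monotonic, so first-order transitions are allowed.

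\emph{Under these assumptions (\ref{basic}) holds for every brane on the branch.} The proof adapts Weierstrass's method of fields of extremals \cite{GF}. We use two standard properties of the near-boundary expansion \cite{HSS}. It can be differentiated in $\tau$ and in the parameters, uniformly on compact parameter ranges. Also, variations at fixed source obey $\delta\varphi,\delta\varphi'=O(\rho^{a-1})$ and $\delta U=O(1)$.

With $\Pi=2U\varphi'$, the scalar equation is $(N\Pi)'=-\rho Nv_\varphi$. Combining it with the linearized constraint shows that, for any variation among solutions at fixed $\rho$, the quantity $N(\delta U+\Pi\,\delta\varphi)$ is independent of $\rho$. At the horizon $\Pi=0$ and $\delta U=-v_h\delta\mu$, so
\begin{equation}\label{flux}
N(\delta U+\Pi\,\delta\varphi)=-Q\,\delta\log\mu\,.
\end{equation}
Now vary $\varphi_0$ at fixed horizon radius, and let $\psi=\partial\varphi/\partial\varphi_0$. Then $\delta U=-\Pi\psi$, and the linearized scalar equation closes:
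\begin{equation}\label{jacobi}
\mathcal L\psi\equiv(NU\psi')'+\rho Nv\left[b_\varphi+2(b+\varphi')^2\right]\psi=0\,,\qquad b\equiv\frac{v_\varphi}{2v}\,.
\end{equation}
At $\varphi_0=0$ the solution is the Legendre function $P_{-a}(2e^\tau-1)$, which is positive. As $\varphi_0$ grows, no zero can enter through the horizon, where $\psi=1$. None can enter through the boundary, where $e^{a\tau}\psi\to d\Lambda/d\varphi_0>0$. None can appear in between, since it would first be a double zero of (\ref{jacobi}). Hence $\psi>0$ throughout. In particular $\varphi\ge0$, and the scalar equation then gives $\varphi'\le0$.

Fix a brane $\varphi_\mu(\rho)$ on the branch, and a radius $\nu>\mu$. The curves $\varphi(\log(\rho/\nu);\varphi_0)$ do not cross, so they sweep out a region of the $(\rho,\varphi)$ plane exactly once. Because $\varphi'\le0$, this region contains the profile $\varphi_\mu(\rho)$ for all $\rho\ge\nu$. At each point let $S$ and $u$ be the values of $U$ and $\varphi'$ on the curve through that point. Equations (\ref{flux}) and (\ref{eom}) give
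\begin{equation}
\partial_\varphi S=-2uS\,,\qquad \rho\,\partial_\rho S=\rho v+u^2S\,.
\end{equation}
Along any trial profile in the region, with horizon at $\nu$, we therefore have
\begin{equation}\label{calib}
S'=\rho v+\left(u^2-2u\tilde\varphi'\right)S\ \ge\ \rho v-\tilde\varphi'^2S\,.
\end{equation}
Both $S$ and $\tilde U$ vanish at $\nu$, so comparison with (\ref{constraint}) yields $\tilde U\le S$.

It remains to evaluate $S$ at large $\rho$, where $\tilde\varphi=\varphi_\mu$. One of the curves is the hotter brane $\varphi_\nu$ with the same source. We have $\partial_\varphi^2S=-\psi^{-1}\partial\Pi/\partial\varphi_0=O(\rho)$ and $\varphi_\mu-\varphi_\nu=O(\rho^{a-1})$. Expanding about $\varphi_\nu$ gives
\begin{equation}
S(\rho,\varphi_\mu)=U_\nu-\Pi_\nu(\varphi_\mu-\varphi_\nu)+O(\rho^{2a-1})\,.
\end{equation}
Next integrate (\ref{flux}) along the branch at fixed source, where $\delta\Pi=O(\rho^a)$. Using (\ref{firstlaw}), we find
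\begin{equation}
U_\mu-U_\nu+\Pi_\nu(\varphi_\mu-\varphi_\nu)=m(\nu)-m(\mu)+O(\rho^{2a-1})+o(1)\,.
\end{equation}
The errors vanish since $a<1/2$. Hence $\lim\,(U_\mu-\tilde U)\ge m(\nu)-m(\mu)$. This is (\ref{penrose}) for every trial profile in the region. Applied to (\ref{cut}), it is (\ref{basic}).

\subsection{Temperature-independent warp factors}\label{nogo}

The backgrounds of \cite{DR} are built in a different way. One chooses the warp factors $e^A$ and $e^B$ once and for all as functions of $\Phi$, solves for $h$ at each temperature, and reads off the potential. This method remains in wide use, and it is known to give a potential that depends on the state \cite{GN,APS}. One might hope that additional scalars could cure this. We now show that they cannot, if the branes are to be equilibrium states.

In such a family $N=e^B/|dA/d\Phi|$ is the same nondecreasing function of $\rho$ at every temperature, and AdS asymptotics make it bounded. Equation (\ref{eom}) gives
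\begin{equation}
\frac1{Q(\mu)}=\int_\mu^\infty\frac{N\,d\rho}{\rho^2}\,,\qquad h(\rho)=1-\frac{Q(\mu)}{Q(\rho)}\,.
\end{equation}
Define
\begin{equation}
P(\rho)=\frac{\rho}{N(\rho)Q(\rho)}=\int_1^\infty\frac{N(y\rho)}{N(\rho)}\,\frac{dy}{y^2}\,.
\end{equation}
Then $dQ/d\log\mu=Q/P$. If the whole family solves one action with fixed sources, the first law holds and reads $dm=P\,dQ$. The inequality (\ref{basic}) becomes
\begin{equation}\label{fail}
P(\nu)\left[Q(\nu)-Q(\mu)\right]\ \ge\ \int_\mu^\nu P\,dQ\,.
\end{equation}
If the scalar runs anywhere outside the horizon, then $P(\mu)>1$. But $P\to1$ at the boundary. Let $\nu$ be the first radius at which $P$ has fallen to $(1+P(\mu))/2$. Then $P>P(\nu)$ on $[\mu,\nu)$, and (\ref{fail}) is violated.

Thus \emph{no non-conformal, asymptotically AdS family with temperature-independent warp factors consists of equilibrium states of a fixed action (\ref{action})}, whatever the number of scalars or their kinetic terms. The violation occurs at every temperature at which the scalar runs outside the horizon, however small the drift of the potential.

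\section{The speed of sound}\label{sound}

\subsection{Bounds on the geometry}

By (\ref{NU}), the inequality (\ref{basic}) is a differential inequality for the horizon function:
\begin{equation}\label{D}
\frac{h}{h'}\ \ge\ D(\tau)\,,\qquad D(\tau)=\frac43\,\frac{\epsilon(e^{3\tau/4}s)-\epsilon(s)}{Ts}\,.
\end{equation}
We may replace $D$ by any smaller positive continuous function. We require only that $D=\tau+O(\tau^2)$ near zero and that $1/D$ be integrable at infinity.

The most useful choice comes from a floor on the sound speed. If $c_s^2\ge c^2$ at all entropies above $s$, with $0\le c^2\le1/3$, then integrating (\ref{firstlaw}) allows
\begin{equation}\label{Dp}
D=\frac{e^{p\tau}-1}{p}\,,\qquad p=\frac34(1+c^2)\,.
\end{equation}
For $c=0$ this is just (\ref{dominance}). It then holds for every equilibrium state, even with a phase transition at a higher temperature.

Define two functions of the equation of state,
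\begin{equation}\label{hstar}
h_*(\tau)=\exp\left(-\int_\tau^\infty\frac{d\tilde\tau}{D(\tilde\tau)}\right),\qquad
K_*(\tau)=\tau+\log\frac{h_*'(\tau)}{h_*'(0)}\,.
\end{equation}
Since $D=\tau+O(\tau^2)$, the slope $h_*'(0)$ is finite and positive. We claim that at every radius
\begin{equation}\label{geometry}
h_*\le h\le1-e^{-\tau}\,,\qquad \int_0^\tau|\varphi'|^2\,d\tilde\tau=\log\frac N{N_h}\le K_*\,.
\end{equation}
Indeed, (\ref{D}) says that $h/h_*$ is nonincreasing. It starts at $h'(0)/h_*'(0)$ and ends at $1$, so $h\ge h_*$. It also follows that
\begin{equation}
h'\le\frac hD=h_*'\,\frac h{h_*}\le h_*'\,\frac{h'(0)}{h_*'(0)}\,.
\end{equation}
Since $N/N_h=e^\tau h'/h'(0)$, this is the bound on $N$. The upper bound on $h$ is the familiar consequence of the null energy condition. The function $\rho(1-h)=Q\int_1^\infty N(y\rho)\,dy/y^2$ is nondecreasing, and equals $\mu$ at the horizon.

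For the choice (\ref{Dp}) we obtain
\begin{equation}\label{starCR}
h_*=1-e^{-p\tau}\,,\qquad K_*=(1-p)\tau\,.
\end{equation}
The Chamblin-Reall brane (\ref{CR}) saturates both bounds at once. Setting $c=0$, every equilibrium brane obeys
\begin{equation}
1-\left(\frac{r_h}r\right)^3\le h\le1-\left(\frac{r_h}r\right)^4 .
\end{equation}

\subsection{AdS models with a floor on the sound speed}\label{ads}

To test the optimality of our bounds we need asymptotically AdS models that come close to (\ref{CR}) at low temperature, without their sound speed dipping much below the Chamblin-Reall value on the way. Following the spirit of \cite{GN}, take
\begin{equation}\label{cosh}
v=\left(\cosh\eta\varphi\right)^{2\beta/\eta}\,,\qquad b=\beta\tanh\eta\varphi\,,\qquad 0<\beta<\frac12\,,
\end{equation}
with $\eta$ small. We will show that all the branes are equilibrium states, and that at every temperature
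\begin{equation}\label{floor}
\frac14\left(1-3c_s^2\right)\le\beta^2(1+C\eta)\,.
\end{equation}
Here and below $C$ denotes positive numerical constants, independent of $\beta$, $\eta$ and $\varphi_0$.

In terms of $w=-\varphi'$ and $z=U/\rho v$, the equations of motion are
\begin{equation}\label{zw}
zw'=b-w\,,\qquad z'=1-z\left[1-b^2+(w-b)^2\right],
\end{equation}
with $z=0$ and $w=b$ at the horizon. The first gives $|w|\le\beta$. The bracket in the second then lies in $[3/4,2]$, so $\frac12(1-e^{-2\tau})\le z\le\frac43$. The ratio $y=w/b$ obeys
\begin{equation}
y'=\frac{1-y}z+b_\varphi y^2\,,\qquad y(0)=1\,,\qquad 0<b_\varphi\le\frac\eta2\,.
\end{equation}
For $\eta\le1/3$ this implies $1\le y\le1+2\eta\min(\tau,4/3)<2$. Hence $\varphi$ stays positive and decays to zero, at a rate no greater than $2\beta\eta$. For small $\eta$ this is slower than the normalizable mode, so $\Lambda>0$. Using $-w'/w=(y-1)/yz$ and $\kappa=w^2$, we also get
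\begin{equation}\label{slow}
0\le-\kappa'/\kappa\le C\eta\,.
\end{equation}

Inserting (\ref{zw}) and (\ref{NU}) in (\ref{jacobi}) gives $\mathcal Lw=-Qw'$. Writing $\psi=w\xi$, the equation $\mathcal L\psi=0$ becomes $(2NU\kappa\xi')'=Q\kappa'\xi$, or
\begin{equation}
\xi'=\frac{h'}{2h\kappa}\int_0^\tau\kappa'\xi\,d\tilde\tau\,.
\end{equation}
As long as $\xi$ is positive it decreases from its horizon value $\xi_h=1/b_h$. By (\ref{slow}),
\begin{equation}
|\xi'|\le\xi_h\,\frac{h'}{2h}\left(e^{C\eta\tau}-1\right).
\end{equation}
Since $h''/h'=\kappa-1\le-3/4$, we have $h/h'\ge\frac43(e^{3\tau/4}-1)$. For small $\eta$ we can therefore integrate to infinity and conclude that
\begin{equation}\label{xi}
(1-C\eta)\,\xi_h\le\xi\le\xi_h\,.
\end{equation}
The boundary value is $\xi_\infty=a^{-1}d\log\Lambda/d\varphi_0=-d\log\mu/d\varphi_0$. It is positive and bounded away from zero. So the entropy decreases monotonically through all positive values, and section~\ref{single} applies. Including negative $\varphi_0$ by symmetry, the curves used there cover every value of $\varphi$. Thus (\ref{penrose}) holds for all trial configurations.

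Finally, $Q/\mu=N_hv_h$ and $\log N_h=-\int_0^\infty\kappa\,d\tau$. Differentiating, and integrating by parts with $\kappa_h\xi_h=b_h$, we find
\begin{equation}
\frac{d\log(Q/\mu)}{d\varphi_0}=2b_h+\int_0^\infty\left(\kappa'\xi+2\kappa\xi'\right)d\tau=\int_0^\infty|\kappa'|\,\xi\,d\tau\,.
\end{equation}
By (\ref{firstlaw}), this says $\frac14(1-3c_s^2)=\int|\kappa'|\,\xi\,d\tau/\xi_\infty$. Since $\int|\kappa'|\,d\tau=b_h^2\le\beta^2$, equation (\ref{xi}) gives (\ref{floor}). For small enough $\eta$ the sound speed squared is positive, so (\ref{dominance}) holds as well.

\subsection{Models with identical sound speed}\label{two}

We also want an exact version of the deformation sought in \cite{DR}, one that changes the geometry while leaving the equation of state untouched. Two scalars suffice. Fix $0<c^2<1/3$, and let $p=1-\beta^2=\frac34(1+c^2)$.

Choose any smooth nondecreasing function $\kappa(\tau)$ that equals a constant $\kappa_1>0$ near $\tau=0$ and equals $\beta^2$ at large $\tau$. Let $H$ solve
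\begin{equation}
H''=(\kappa-1)H'\,,\qquad H(0)=0\,,\qquad H(\infty)=1\,.
\end{equation}
At large $\tau$ we have $H=1-H_1e^{-p\tau}$ for some $H_1>0$. Choose $0<\chi_0<\sqrt{\kappa_1}$, and a smooth even function $g(\chi)$ that equals $\chi^2/2$ for $|\chi|\le\chi_0$ and has $g_\chi^2<\kappa_1$ everywhere. Define $\bar\kappa(\chi)$ and $\bar v(\chi)$ by evaluating
\begin{equation}
\kappa\qquad\text{and}\qquad(1-\kappa)H+H'\qquad\text{at}\qquad\tau=\max\left(0,\log\frac{\chi_0}{|\chi|}\right).
\end{equation}
The second expression has derivative $-\kappa'H$. Both functions are thus constant near $\chi=0$ and near $|\chi|=\chi_0$, and so are smooth. The model has fields $(\phi,\chi)$, with
\begin{equation}\label{twomodel}
\gamma=\frac{d\phi^2}{\bar\kappa-g_\chi^2}+d\chi^2\,,\qquad v=W^2\bar v\,,\qquad W=e^{\phi+g}\,.
\end{equation}
Nothing here refers to the temperature. The metric was chosen so that $|\nabla\log W|^2=\bar\kappa$.

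We solve the model by completing a square, as in the superpotential method \cite{Townsend}. For any profile with horizon at $\nu$, let $S=\rho W^2H$, with $H$ evaluated at $\log(\rho/\nu)$. Then
\begin{equation}\label{square}
S'+|\tilde\varphi'|^2S=\rho W^2\Big[(1-\bar\kappa)H+H'+H\,|\tilde\varphi'+\nabla\log W|^2\Big]\ \ge\ \rho v\,.
\end{equation}
To see the inequality, hold $\chi$ fixed. The function $(1-\bar\kappa)H+H'$ has derivative $(\kappa-\bar\kappa)H'$, and $\kappa$ is nondecreasing, so its minimum is $\bar v$. As in (\ref{calib}), it follows that $\tilde U\le S$.

Equality holds along the flow $\varphi'=-\nabla\log W$ that starts from $\chi=\chi_0$ at the horizon, for which $\chi=\chi_0e^{-\tau}$. This flow maximizes $U$ for a given endpoint, so it solves the scalar equations. It gives a black brane with $N=1/W$ and $h=H$.

Using the freedom to shift $\phi$, we impose the same boundary condition $W=\rho^{-\beta^2}/H_1$ at large $\rho$ for every temperature. The two boundary behaviors of $\chi$ are $\rho^{\beta^2}$ and $\rho^{-1}$, so $\chi$ has no source. Then (\ref{eom}) gives
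\begin{equation}
Q=p\,\mu^p\,,\qquad m=\mu^p\,,\qquad c_s^2=c^2\,,
\end{equation}
for every choice of $\kappa(\tau)$. A trial configuration has, at large $\rho$,
\begin{equation}
\tilde m-m\ \ge\ \rho W\left[H\!\left(\log\frac\rho\mu\right)-H\!\left(\log\frac\rho\nu\right)\right]=\nu^p-\mu^p\,.
\end{equation}
This is (\ref{penrose}), and (\ref{dominance}) follows from $c^2>0$. All these branes are therefore equilibrium states with exactly the same equation of state. Their asymptotics are of Chamblin-Reall type, as befits a sound speed that never becomes conformal.

\section{Jet-quenching parameter}\label{jet}

Let the string-frame metric be $e^{\omega(\varphi)}ds^2$, with $|\nabla\omega|\le k$. A constant dilaton has $k=0$. The running dilaton of \cite{DR} is $\omega=\varphi$, with $k=1$. We use the same definition of $\hat q$ as \cite{LRS,DR}, namely that of \cite{LRW1,LRW2,Buchel}. In our variables it reads
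\begin{equation}
\frac1{\hat q}=\pi\alpha'\int_{r_h}^\infty\frac{e^{-\omega}N\,dr}{r^4\sqrt{h(1-h)}}\,.
\end{equation}
Taking $h$ as the integration variable, with the help of (\ref{eom}) and (\ref{thermo}), we obtain
\begin{equation}\label{J}
\hat q=\frac{4e^{\omega_h}(4G_5s)^{2/3}\,T}{\alpha'J}\,,\qquad
J=\int_0^1\frac{e^{\tau/4+\omega_h-\omega}\,dh}{\sqrt{h(1-h)}}\,.
\end{equation}
For the AdS black brane $J=B(\frac14,\frac12)$, which reproduces the known $\hat q\approx7.53\sqrt\lambda\,T^3$. We define $\hat q_0$ by inserting this value of $J$ in (\ref{J}), so that $\hat q/\hat q_0=B(\frac14,\frac12)/J$.

The upper bound is immediate. By (\ref{geometry}), $e^\tau\ge1/(1-h)$. If $\omega\le\omega_h$, then $J\ge B(\frac14,\frac12)$ and $\hat q\le\hat q_0$. This uses only the null energy condition, and parallels the drag inequality of \cite{Ageev}. That condition cannot supply a universal lower bound: the branes (\ref{CR}) satisfy it, and even for $k=0$ their $J$ diverges as $\beta^2\to1/2$.

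For the lower bound, fix a value of $h$. The brane reaches it at some $\tau$, and $h_*$ reaches it at some $\tau_*$. The first inequality in (\ref{geometry}) gives $\tau\le\tau_*$. The Cauchy-Schwarz inequality and the last bound in (\ref{geometry}) give
\begin{equation}
|\omega-\omega_h|\le k\int_0^{\tau_*}|\varphi'|\,d\tilde\tau\le k\sqrt{\tau_*K_*(\tau_*)}\,.
\end{equation}
Hence every equilibrium brane satisfies
\begin{equation}\label{general}
\frac{\hat q}{\hat q_0}\ \ge\ B\!\left(\tfrac14,\tfrac12\right)
\left[\int_0^\infty\frac{\exp\left(\frac\tau4+k\sqrt{\tau K_*}\right)h_*'\,d\tau}{\sqrt{h_*(1-h_*)}}\right]^{-1}.
\end{equation}
The right side depends only on $k$ and the equation of state, through (\ref{D}) and (\ref{hstar}). For the choice (\ref{starCR}) the integral is
\begin{equation}\label{beta}
B\!\left(\frac12-\frac{\frac14+k\sqrt{1-p}}{p},\,\frac12\right),
\end{equation}
or infinite if the first argument is not positive. With $p=\frac34(1+c^2)$, this proves (\ref{main}).

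We can now check that $\mathcal R_k(c^2)$ cannot be raised. Given $c^2<1/3$, pick any $\beta$ with $\beta^2<\frac14(1-3c^2)$. By (\ref{floor}), for small $\eta$ the AdS model (\ref{cosh}) has $c_s^2\ge c^2$ at all temperatures. Set $\omega=k\varphi$ and let $\varphi_0\to\infty$. Since $b\le w\le\beta$, we have $w\to\beta$ uniformly on bounded ranges of $\tau$. Since $h''/h'=w^2-1\le-3/4$, dominated convergence gives $h\to1-e^{-(1-\beta^2)\tau}$. By Fatou's lemma, $\liminf J$ is at least (\ref{beta}) with $p=1-\beta^2$. Letting $\beta^2\to\frac14(1-3c^2)$, we find that \emph{$\mathcal R_k(c^2)$ is the infimum of $\hat q/\hat q_0$ over asymptotically AdS single-scalar models with $c_s^2\ge c^2$}. The upper limit is attained by the AdS black brane.

For a constant dilaton the lower limit takes the following values, rounded down:
\begin{center}
\begin{tabular}{c|cccc}
$c^2$ & $0$ & $1/7$ & $1/4$ & $1/3$\\ \hline
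$\mathcal R_0(c^2)$ & $0.719$ & $0.864$ & $0.946$ & $1$
\end{tabular}
\end{center}
The value $1/7$ is representative of the softest region of the lattice QCD equation of state \cite{HotQCD}. The model parameters $\alpha'$ and $G_5$ can be removed by comparing $\hat q$ with the spatial string tension, which for $k=0$ is $\sigma_s=e^{\omega}r_h^2/2\pi\alpha'$. Then $\hat q=8\pi T\sigma_s/J$, and every equilibrium state has
\begin{equation}
3.44<\frac{\hat q}{T\sigma_s}<4.80\,.
\end{equation}

The models of section~\ref{two} show that this remaining freedom is real. The choice $\kappa\equiv\beta^2$ gives $\hat q/\hat q_0=\mathcal R_0(c^2)$. If instead we take $\kappa_1\to0$ and postpone the rise of $\kappa$ indefinitely, then $H\to1-e^{-\tau}$ and $\hat q/\hat q_0\to1$. The limit can be taken inside (\ref{J}) because $e^{\tau/4}\le(1-h)^{-1/4p}$. Convex combinations of allowed functions $\kappa$ are allowed, and $J$ varies continuously along them. Thus \emph{every value in $[\mathcal R_0(c^2),1)$ occurs among theories with fixed actions and one and the same equation of state}.

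A running dilaton behaves differently. For $k=1$ the first argument in (\ref{beta}) is positive only if $\sqrt{1-3c^2}<\sqrt6-2$, that is,
\begin{equation}
c^2>\frac{4\sqrt6-9}{3}\approx0.266\,.
\end{equation}
For a floor at or below this threshold, the optimality argument shows that $\hat q/\hat q_0$ can be arbitrarily small. One must then use more of the equation of state, through (\ref{general}). That bound is nonzero for any $k$ whenever the plasma becomes conformal at high temperature. In that case $D$ grows like $e^\tau$, so $K_*$ is bounded and the integral converges.

\section{Discussion and conclusions}\label{conclusion}

Our aim was to learn how much freedom is left in jet quenching once the thermodynamics is known. For a constant dilaton, there is some freedom but not much. The variation at fixed sound speed seen in \cite{DR} survives in theories with fixed actions and exactly equal equations of state. But no choice of potential, and no number of additional scalars, can take $\hat q$ much more than $28\%$ below $\hat q_0\propto s^{2/3}T$. For a plasma no softer than $c_s^2=1/7$, the limit is $14\%$.

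This also makes the proposed dilaton diagnostic quantitative. With a constant dilaton and $T_1<T_2$, equation (\ref{main}) gives
\begin{equation}
\frac{(\hat q/T^3)_{T_1}}{(\hat q/T^3)_{T_2}}\ \le\ \frac1{\mathcal R_0(c^2)}\left[\frac{(s/T^3)_{T_1}}{(s/T^3)_{T_2}}\right]^{2/3},
\end{equation}
where $c^2$ is the floor above $T_2$. So $\hat q/T^3$ must be lower at $T_1$ once $s/T^3$ has dropped to $0.61$ of its value at $T_2$. For $c^2=1/7$, a drop to $0.80$ is enough. A violation of this inequality rules out every constant-dilaton model of the form (\ref{action}) at once.

We have also found a difficulty with the simplest model geometries. Holding the warp factors fixed as the temperature changes is incompatible with equilibrium in any fixed scalar/gravity theory. Such geometries may still be good approximations, but adding scalars cannot make them exact thermal states.

These results have limits. They concern two-derivative gravity with neutral scalars at zero density. They use the light-like Wilson loop definition of $\hat q$, which has been questioned \cite{Argyres}. With several scalars the Penrose inequality is an assumption about the state, except in the models where we checked it. Finally, we have shown (\ref{general}) to be optimal only when the input is a floor on the sound speed, and the best bound for a general equation of state remains open. Since the geometric bounds (\ref{geometry}) do not refer to any particular probe, they should constrain other worldsheet observables as well.

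\end{document}
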